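\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\id}{\mathrm{id}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Blaschke's problem for hypersurfaces:\\ a missing class and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Tojeiro stated a classification of the pairs of conformal
hypersurfaces of $\R^{n+1}$, $n\geq 3$, that envelop a common sphere
congruence. We show by an elementary example that it is false as stated in
every dimension, and give a short self-contained proof of the corrected
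theorem. Their list holds when the congruence is Ribaucour. All other
nontrivial solutions come from isometric surfaces in a three-dimensional
space form that share their central spheres.
\end{abstract}

\section{Introduction}

Classical surface theory often asks how much must be known about a surface in
order to recover it, and which surfaces resist recovery. When the data are the
metric and the mean curvature this is Bonnet's problem, and two noncongruent
surfaces that share them form a \emph{Bonnet pair} (see \cite{kpp}). In
M\"obius geometry one prescribes instead the conformal structure and an
enveloped congruence of spheres. Blaschke \cite{bl} found that two surfaces can
share these data in only two nontrivial ways. In the first their curvature
lines correspond, that is, the congruence is \emph{Ribaucour}, and they are
isothermic surfaces related by a Darboux transformation. In the second they are
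dual Willmore surfaces, and the congruence consists of their \emph{central
spheres}, the tangent spheres with the mean curvature of the surface.
Ma \cite{ma} extended this result to any codimension.

Two immersions $f,\tilde f\colon M^n\to\R^{n+1}$, $n\geq3$, of a connected
manifold form a \emph{solution of Blaschke's problem} if they induce conformal
metrics and envelop a common regular sphere congruence. Here \emph{regular}
means that the inverse of the radius is nowhere a principal curvature
\cite[Proposition~5]{dt}. The solution is \emph{trivial} if $\tilde f$ is the
composition of $f$ with a M\"obius transformation. If it is nontrivial and the
shape operators commute everywhere, then $\tilde f$ is a \emph{Darboux
transform} of $f$. Submanifolds with Darboux transforms were classified by
Tojeiro \cite{to}. Building on that work, Dajczer and Tojeiro
\cite[Theorem~1]{dt} asserted that the members of every nontrivial solution
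are, up to a M\"obius transformation, open subsets of
\begin{itemize}
\item[$(i)$] cylinders over plane curves,
\item[$(ii)$] products with $\R^{n-2}$ of cones over curves in $\Sf^2$, or
\item[$(iii)$] rotation hypersurfaces with plane profile curves,
\end{itemize}
and that each such hypersurface belongs to a nontrivial solution.

\emph{This assertion is false.} Section~\ref{s:ex} gives a counterexample for
every $n\geq 3$ and locates the error. What we prove is therefore a corrected
statement, with one more class of solutions.

Let $\Q_0^m=\R^m$ and $\Q_1^m=\Sf^m$, and let $\Q_{-1}^m$ be the set of
$(z,t)\in\R^{m-1}\times\R$ with $t\neq0$, endowed with the hyperbolic metric
$(dz^2+dt^2)/t^2$. By spheres in $\Q_c^m$ we mean the round spheres and planes
of these models. The maps
$\Phi_c\colon\Q_c^{k+1}\times\Q_{-c}^{n-k}\to\R^{n+1}$ given by
$$
\Phi_0(u,y)=(u,y),\qquad \Phi_1(u,(z,t))=(tu,z),\qquad
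\Phi_{-1}((z,t),y)=(z,ty)
$$
are conformal. If $g,\tilde g\colon L^k\to\Q_c^{k+1}$ induce the same metric
and envelop a common sphere congruence, we say that they \emph{generate} the pair
\begin{equation}\label{gen}
f=\Phi_c\circ(g\times\id),\qquad \tilde f=\Phi_c\circ(\tilde g\times\id).
\end{equation}
For $k=1$ and $c=0,1,-1$ these are hypersurfaces of types $(i)$, $(ii)$,
$(iii)$, respectively.

\begin{theorem}\label{main}
Let $f,\tilde f\colon M^n\to\R^{n+1}$, $n\geq3$, be a nontrivial solution of
Blaschke's problem. After composing both with one M\"obius transformation,
exactly one of the following holds, for some $c\in\{0,1,-1\}$.
\begin{itemize}
\item[$(a)$] The map $\tilde f$ is a Darboux transform of $f$, and around each
point the pair is generated by two curves in $\Q_c^2$. Thus $f(M)$ and
$\tilde f(M)$ are open subsets of hypersurfaces of one and the same type
$(i)$, $(ii)$ or $(iii)$.
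\item[$(b)$] The shape operators fail to commute on an open dense set. Around
each point outside a closed set that is locally contained in a curve, the pair
is generated by two isometric surfaces in $\Q_c^3$ that have no umbilics,
nowhere zero mean curvature, and the same central spheres.
\end{itemize}
Conversely, a hypersurface that is M\"obius equivalent to one of type $(i)$,
$(ii)$ or $(iii)$ has, around each point, a Darboux transform of the same type.
Any two surfaces as in $(b)$ whose shape operators do not commute generate a
nontrivial solution, and such surfaces exist.
\end{theorem}

In $(a)$ the M\"obius transformation is global, while the profile curves are
obtained arc by arc. The first converse is local by necessity
(Remark~\ref{r:local}). The surfaces in $(b)$ have equal mean curvatures. Where
their shape operators do not commute they form a Bonnet pair and, by Blaschke's
theorem, a pair of dual Willmore surfaces. We do not attempt to parametrize all
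of them.

Our proof lifts $f$ and $\tilde f$ to isometric immersions $F$ and $\tilde F$
into the light cone and studies the difference $D=F-\tilde F$. One formula for
the Hessian of $D$ shows that, for a suitable sign of $\tilde F$, the rank $k$
of $D$ is at most two, and that $D$ spans a subspace of dimension $k+2$. That
subspace yields the splitting (\ref{gen}), and its signature determines $c$.
Unlike the argument of \cite{dt}, this needs neither Cartan's theory of
conformally deformable hypersurfaces, nor the classification in \cite{to}, nor
the solution of Bonnet's problem.

Frames adapted to both envelopes are standard in M\"obius geometry
\cite{bl,hj}, and Ma \cite{ma} recognizes the trivial pairs of surfaces through
the difference of two lifts. The tensor $T$ below and the conclusion of
Lemma~\ref{l:alg} appear in \cite[Lemma~7]{dt}, with a longer proof. The maps
$\Phi_c$ and the idea of transforming the profile curve also come from
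\cite{dt,to}. Equation (\ref{bike}) is the bicycle equation of \cite{blpt,hpz}.
We do not know whether the surfaces of Section~\ref{s:ex} occur in the classical
literature.

\section{A solution over the helicoid}\label{s:ex}

\begin{proposition}\label{p:ex}
For every $n\geq3$ there is a nontrivial solution
$f_+,f_-\colon M^n\to\R^{n+1}$ of Blaschke's problem whose members have three
distinct principal curvatures. No open part of either is M\"obius equivalent to
a hypersurface of type $(i)$, $(ii)$ or $(iii)$.
\end{proposition}

\begin{proof}
Let $a(x),b(x)$ be the solution near $x=0$ of
\begin{equation}\label{ode}
(a-x)a'+(1+x^2)bb'=-xb^2,\qquad -ba'+(a-x)b'=b,
\end{equation}
with $a(0)=0$ and $b(0)=1$. It exists because the determinant
$R^2=(a-x)^2+(1+x^2)b^2$ of this linear system for $(a',b')$ is initially $1$.
Note that $a'(0)=-1$ and $b'(0)=0$. In the orthonormal frame
$u=(\cos y,\sin y,0)$, $v=(-\sin y,\cos y,0)$, $e=(0,0,1)$ of $\R^3$, define
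the helicoid $m(x,y)$ and two maps $g_\pm(x,y)$ by
$$
m=xu+ye,\qquad g_\pm=au+ye\pm b(v-xe).
$$
Then
\begin{gather*}
g_\pm-m=(a-x)u\pm bv\mp xbe,\\
\partial_xg_\pm=a'u\pm b'v\mp(xb)'e,\qquad \partial_yg_\pm=\mp bu+av+e.
\end{gather*}
Hence $\|g_\pm-m\|=R$ and $\<\partial_yg_\pm,g_\pm-m\>=0$, while (\ref{ode}) gives
\begin{align*}
\<\partial_xg_\pm,g_\pm-m\>&=(a-x)a'+(1+x^2)bb'+xb^2=0,\\
\<\partial_xg_\pm,\partial_yg_\pm\>&=\pm\big((a-x)b'-ba'-b\big)=0.
\end{align*}
The lengths of $\partial_xg_\pm$ and $\partial_yg_\pm$ do not depend on the sign.
So $g_+$ and $g_-$ induce the same metric, and both envelop the spheres with
center $m$ and radius $R$.

At $x=0$ we have $R=1$ and
$$
\partial_xg_\pm=-u\mp e,\qquad \partial_yg_\pm=\mp u+e,\qquad
\partial_xm=u,\qquad\partial_ym=e.
$$
The metric there is $2(dx^2+dy^2)$. Let $A_\pm$ be the shape operator for the
unit normal $N_\pm=(m-g_\pm)/R$. Differentiating $m=g_\pm+RN_\pm$ gives
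$\<m_*X,g_{\pm*}Y\>=\<(I-RA_\pm)X,Y\>$, so that at $x=0$
$$
I-A_\pm=\frac12\begin{pmatrix}-1&\mp1\\ \mp1&1\end{pmatrix}.
$$
These two matrices do not commute, and each has eigenvalues $1/\sqrt2$ and
$-1/\sqrt2$.

The cylinders $f_\pm=g_\pm\times\id_{\R^{n-2}}$ induce the same metric and
envelop the hyperspheres with centers $(m,t)$, $t\in\R^{n-2}$, and radius $R$.
At $x=0$ their principal curvatures are $1+1/\sqrt2$, $1-1/\sqrt2$ and $0$, none
of which equals $1/R=1$. Thus for small $|x|$ the congruence is regular, there
are three distinct principal curvatures, and the shape operators do not commute.
A M\"obius transformation preserves the eigenspaces of the shape operator, so
the pair is nontrivial. The last assertion follows as well, since hypersurfaces
of types $(i)$--$(iii)$ have at most two distinct principal curvatures.
\end{proof}

\begin{remark}
The example contradicts Theorem~1, Lemma~12 and Proposition~16 of \cite{dt}.
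The proof of that proposition compares two surfaces of centers. They have the
same metric, and their second fundamental forms have equal diagonal entries and
opposite nonzero off-diagonal entries. From this they are declared
noncongruent. But a second fundamental form is determined only up to sign, so
the inference fails when the diagonal entries vanish. This is the case for the
helicoid, whose coordinate curves are asymptotic.

A half-turn takes $g_+(x,y)$ to $g_-(x,-y)$. This does not make the pair
trivial: as in \cite{dt}, triviality concerns the immersions, and hence the
correspondence set up by the spheres.
\end{remark}

\section{Necessary conditions for a solution}

Write Minkowski space as $\Les^{n+3}=\R^{n+1}\oplus\spa\{p_0,w\}$, where $p_0,w$
are null, orthogonal to $\R^{n+1}$, and $\<p_0,w\>=1$. The map
$\Psi(z)=p_0+z-\frac12\|z\|^2w$ embeds $\R^{n+1}$ isometrically in the light
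cone. M\"obius transformations correspond to orthogonal maps of $\Les^{n+3}$,
and hyperspheres, hyperplanes included, to unit spacelike vectors (see
\cite{hj}). A \emph{lift} of $f$ is a nowhere vanishing multiple $F$ of
$\Psi\circ f$. The hypersurface envelops $s\colon M\to\Les^{n+3}$, $\<s,s\>=1$,
when $s$ is orthogonal to $F$ and $dF$. For $F=\Psi\circ f$, with unit normal
$N$, shape operator $A$ and radius $R$, we have $s=\Psi_*N+R^{-1}F$ and
$ds\equiv-dF\circ(A-R^{-1}I)$ modulo $F$. Thus $s$ is regular exactly when it
induces a Riemannian metric.

Let $(f,\tilde f)$ be a solution with $f\not\equiv\tilde f$. Their lifts lie in
the Lorentzian plane orthogonal to $s$ and $ds$. This plane has two distinct
null lines and $M$ is connected, so $f\neq\tilde f$ at every point. Choose lifts
that induce the same metric $\<\,,\,\>$ on $M$, and multiply both by one function
so that $\<F,\tilde F\>=\varepsilon=\pm1$. Put
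$$
P=F+\tilde F,\qquad D=F-\tilde F.
$$
Then $\<P,D\>=0$ and $\<P,P\>=-\<D,D\>=2\varepsilon$.

Let $V=\{F,\tilde F,s\}^\perp$. The $V$-components of $dF$ and $d\tilde F$ are
isometries $TM\to V$, which we write as $\theta$ and $\theta T$, with $T$ an
orthogonal tensor. Hence, for a one-form $\omega=\<W,\cdot\,\>$,
\begin{equation}\label{dF}
dF=\theta+\omega F,\qquad d\tilde F=\theta T-\omega\tilde F,\qquad
dD=\theta(I-T)+\omega P.
\end{equation}
Replacing $\tilde F$ by $-\tilde F$ keeps $\omega$, changes the sign of $T$, and
exchanges $P$ and $D$. We call this \emph{changing the sign}.

The vector fields $F^*=\varepsilon\tilde F-\theta W$ and
$\tilde F^*=\varepsilon F+\theta TW$ are normal to $F$ and $\tilde F$,
respectively. Both have length $\|W\|$ and are orthogonal to $s$, and
$\<F,F^*\>=\<\tilde F,\tilde F^*\>=1$. The second fundamental forms of the
lifts, that is, their Hessians, are therefore
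$$
\nabla^2F=Bs+LF-\<\,,\,\>F^*,\qquad
\nabla^2\tilde F=\tilde Bs+\tilde L\tilde F-\<\,,\,\>\tilde F^*
$$
for symmetric forms $B,\tilde B,L,\tilde L$, which we also regard as operators.
With $h=L-\tilde L$ and $\ell=\tilde L+\varepsilon\<\,,\,\>$, subtraction gives
our basic formula
\begin{equation}\label{hess}
\nabla^2D=(B-\tilde B)s+hF+\ell D+\<\,,\,\>\,\theta(I+T)W.
\end{equation}
Subtracting the two Gauss equations we obtain, for a unit vector $Z$ and
$X,Y\perp Z$,
\begin{equation}\label{gauss}
\begin{split}
h(X,Y)+h(Z,Z)\<X,Y\>={}&B(X,Y)B(Z,Z)-B(X,Z)B(Y,Z)\\
&-\tilde B(X,Y)\tilde B(Z,Z)+\tilde B(X,Z)\tilde B(Y,Z).
\end{split}
\end{equation}
Since $ds=-\theta B=-\theta T\tilde B$, the operator $B$ is invertible and
\begin{equation}\label{BT}
\tilde B=T^{-1}B=BT,\qquad \tilde B^2=B^2.
\end{equation}
Up to nonzero factors, $B$ and $\tilde B$ are $A-R^{-1}I$ and
$\tilde A-R^{-1}I$. As $B\tilde B-\tilde BB=B^2(T-T^{-1})$, \emph{the shape
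operators commute exactly where $T$ is symmetric.}

Set $\Delta=\ker(I-T)$. The image of $I-T$ is $\Delta^\perp$, and
$B\Delta=\Delta$ by (\ref{BT}). From (\ref{dF}) and (\ref{hess}),
\begin{equation}\label{key}
\<\theta X,dD\>=0,\qquad \<\theta X,\nabla^2D\>=2\omega(X)\<\,,\,\>
\qquad\text{for }X\in\Delta.
\end{equation}

\begin{lemma}\label{l:triv}
Let $\Sigma$ be the set where $T=\pm I$. If the solution is trivial then
$\Sigma=M$. Otherwise $\Sigma$ is locally contained in a curve, and hence
$M\setminus\Sigma$ is connected and dense.
\end{lemma}

\begin{proof}
In the trivial case $\tilde F=\mu\,\mathcal{T}F$ with $\mathcal T$ orthogonal,
and $\mu=\pm1$ because the metrics agree. Then $s=\pm\mathcal Ts+a\tilde F$ for
some function $a$, so $\tilde B=\pm B-aI$. Since $\tilde B^2=B^2$, at each point
either $a=0$ or $B$ is scalar. In both cases $T=B^{-1}\tilde B$ is scalar.

Now let the solution be nontrivial. Then $D$ is not constant, for otherwise the
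reflection in $D^\perp$ would take $F$ to $\tilde F$. We claim that $dD$ vanishes
nowhere. Fix a Euclidean norm on $\Les^{n+3}$. By (\ref{dF}), $I-T$ and $W$ are
locally $O(\|dD\|)$, and hence so is $B-\tilde B=B(I-T)$. So is $h$, by
(\ref{gauss}) applied to the three pairs in an orthonormal triple. So is $\ell$,
as we see by pairing (\ref{hess}) with $D$ and using
$\<\nabla^2D,D\>=-\<dD,dD\>$. Thus $\|\nabla^2D\|\leq C\|dD\|$ locally, and
Gronwall's inequality along paths proves the claim.

At a point where $T=I$ we therefore have $\omega\neq0$. Differentiating
$\<(I-T)Y,X\>=\<D_*Y,\theta X\>$ there and using (\ref{key}) gives
$$
\<(\nabla_ZT)Y,X\>=2\omega(Y)\<X,Z\>-2\omega(X)\<Y,Z\>.
$$
So $Z\mapsto\nabla_ZT$ has rank $n-1$, and nearby the set $\{T=I\}$ lies in a
curve. Changing the sign takes care of $\{T=-I\}$.
\end{proof}

\begin{lemma}\label{l:alg}
At a point where $T$ is not symmetric there is a plane $\Pi$, invariant under
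$T$ and $B$, on which $T$ is a rotation and $B$ is traceless. On $\Pi^\perp$ the
operator $B$ is scalar and $T=\pm I$.
\end{lemma}

\begin{proof}
By (\ref{BT}), $B$ commutes with $T+T^{-1}$. In an orthonormal basis of common
eigenvectors some vector $X$ is not an eigenvector of $T$. The plane
$\Pi=\spa\{X,TX\}$ is invariant under $T$ and $B$, and $T|_\Pi$ is a rotation
other than $\pm I$. Since $B$ and $\tilde B=BT$ are both symmetric, their
restrictions to $\Pi$ are traceless and linearly independent.

For a unit vector $Z\perp\Pi$, equation (\ref{gauss}) says that
$B(Z,Z)B|_\Pi-\tilde B(Z,Z)\tilde B|_\Pi$ is the traceless part of $h|_\Pi$.
Hence $B(Z,Z)$ and $\tilde B(Z,Z)$ do not depend on $Z$. So $B$, $\tilde B$ and
$T=B^{-1}\tilde B$ are scalar on $\Pi^\perp$.
\end{proof}

\section{The main lemma}

In this section we work on a connected open set where $\Delta$ has constant
codimension $k$, with $0<k<n$. If $X$ is a section of $\Delta$ and
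$\xi=\theta X$, then (\ref{dF}), (\ref{key}) and $ds=-\theta B$ give, for all $Y,Z$,
\begin{equation}\label{xi}
\begin{gathered}
\<\xi_*Y,F\>=\<\xi_*Y,\tilde F\>=-\<X,Y\>,\qquad \<\xi_*Y,s\>=B(X,Y),\\
\<\xi_*Y,D_*Z\>=-2\omega(X)\<Y,Z\>.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:omega}
If $\dim\Delta\geq2$, or if $n=3$ and $T$ is nowhere symmetric, then
$\omega|_\Delta=0$.
\end{lemma}

\begin{proof}
Take $X$ of unit length. For $Y\perp X$ let $\theta CY$ be the $V$-component of
$\xi_*Y$. Then $CY\perp X$, and (\ref{xi}) yields
$$
(I-T^{-1})CY=-2\omega(X)Y.
$$
The left side lies in $\Delta^\perp$. If $\dim\Delta\geq2$, choosing
$Y\in\Delta$ gives $\omega(X)=0$.

In the other case $X^\perp$ is the plane $\Pi$ of Lemma~\ref{l:alg}. On it
$C=-2\omega(X)(I-T^{-1})^{-1}=aI+bJ$, where $J$ is the rotation through a right
angle, and $b=0$ only if $\omega(X)=0$. Write $BX=\gamma X$, with $\gamma\neq0$.
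The one-form $\<\xi,ds+\gamma\,dF\>$ vanishes. Its exterior derivative,
restricted to $\Pi$, shows that $(\gamma I-B)C$ is symmetric. But $BC$ is
symmetric because $B|_\Pi$ is traceless. Hence $\gamma b=0$.
\end{proof}

\begin{lemma}[Main lemma]\label{l:main}
If $\omega|_\Delta=0$, then $\Delta=\ker dD$, the values of $D$ span a subspace
$U$ of dimension $k+2$, and $F_*\Delta\subset U^\perp$. Moreover, $B$ is scalar
on $\Delta$.
\end{lemma}

\begin{proof}
By (\ref{dF}), $\Delta=\ker dD$ and $F_*=\theta$ on $\Delta$. Take local
coordinates $(x,y)\in\R^{n-k}\times\R^k$ in which $D=D(y)$. Let $U(y)$ be
spanned by $D$ and its first and second partial derivatives. The vector $D$ and
its $k$ first derivatives are independent and orthogonal to $s$, whereas
$\<\nabla^2D,s\>=B(I-T)\neq0$. So $\dim U(y)\geq k+2$.

By (\ref{key}), $F_{x_i}\in U(y)^\perp$ for all $x$, and hence also
$F_{x_ix_j}\in U(y)^\perp$. The $n-k+1$ vectors
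\begin{equation}\label{frame}
F_{x_1},\ \dots,\ F_{x_{n-k}},\ F_{x_1x_1}
\end{equation}
are independent, since only the last fails to be orthogonal to $F$. Therefore
$\dim U(y)=k+2$, and (\ref{frame}) is a basis of $U(y)^\perp$.

Let $\xi=F_{x_i}$. For $Y\in\Delta^\perp$, equations (\ref{xi}) show that
$\xi_*Y$ is orthogonal to $F$, $\tilde F$, $s$ and $D_*TM$, so it lies in
$\theta\Delta\subset U(y)^\perp$. For $Y\in\Delta$ we already know that
$\xi_*Y\in U(y)^\perp$. Thus $F_{x_iy_a}\in U(y)^\perp$ for all $x$, and
differentiating in $x_1$ gives $F_{x_1x_1y_a}\in U(y)^\perp$. All derivatives of
the basis (\ref{frame}) lie in its span, so $U(y)$ is constant.

Finally, $F_{x_ix_j}\equiv a_{ij}F_{x_1x_1}$ modulo $F_*\Delta$. Pairing with $F$
and with $s$ shows that both the metric and $B$ are multiples of $(a_{ij})$ on
$\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first describe the maps $\Phi_c$ in the light cone. Consider the subspaces
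$$
U_0=\R^{k+1}\oplus\R w,\qquad U_1=\R^{k+2},\qquad
U_{-1}=\R^k\oplus\spa\{p_0,w\}.
$$
Every subspace of dimension $k+2$ is taken to one of them by an orthogonal map,
according as it is degenerate, spacelike or Lorentzian. For $c=\pm1$, identify
$\Q_c^{k+1}$ and $\Q_{-c}^{n-k}$ with the quadrics $\<u,u\>=c$ in $U_c$ and
$\<y,y\>=-c$ in $U_c^\perp$. Here the hyperbolic point $(z,t)$ corresponds to
$t^{-1}\big(p_0+z-\frac12(\|z\|^2+t^2)w\big)$. Then
$\Psi(\Phi_c(u,y))=t(u+y)$. So $f=\Phi_c\circ(g\times\id)$ has a lift that
induces the product metric, namely
$$
G=g+y\quad(c=\pm1),\qquad G=\Psi(g,y)\quad(c=0).
$$

\begin{lemma}\label{l:prod}
Let $g,\tilde g\colon L^k\to\Q_c^{k+1}$ induce the same metric and differ at
every point. The conformal hypersurfaces $(\ref{gen})$ envelop a common sphere
congruence if and only if $g$ and $\tilde g$ do. In that case, up to a nonzero
factor,
\begin{equation}\label{Bprod}
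B=(A_g-\alpha I)\oplus(-\alpha I),
\end{equation}
where $A_g$ is the shape operator of $g$ and $\alpha$ is the mean curvature of
the spheres in $\Q_c^{k+1}$.
\end{lemma}

\begin{proof}
A unit normal $N$ of $g$ defines a map $\nu\colon L\to U_c$, where $\nu=N$ if
$c=\pm1$ and $\nu=N-\<g,N\>w$ if $c=0$. The hyperspheres tangent to $f$ are
$\nu+\alpha G$, $\alpha\in\R$. The slice $\Q_c^{k+1}\times\{y\}$ spans
$U_c+\R G$. In it the same vector represents the sphere tangent to $g$ with mean
curvature $\alpha$.

Now $G\notin U_c$, while $G-\tilde G$ is nonzero, lies in $U_c$ and does not
depend on $y$. So the equation $\nu+\alpha G=\tilde\nu+\tilde\alpha\tilde G$
forces $\tilde\alpha=\alpha$, and it holds for all $y$ once it holds for one.
This proves the equivalence. Differentiating $s=\nu+\alpha G$ gives (\ref{Bprod}).
\end{proof}

\noindent\textit{Step 1: the rank of $D$.}
Let the solution be nontrivial. Say that a point of $M\setminus\Sigma$ has
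\emph{type} $k\in\{1,2\}$ if at that point $\Delta$ has codimension $k$,
$\omega|_\Delta=0$, $B|_\Delta$ is scalar and, when $k=2$, $B|_{\Delta^\perp}$ is
traceless. Say that it has type $-k$ if this holds after changing the sign. On
$\Delta^\perp$ the tensor $T$ is $-I$ for type $1$ and a rotation for type $2$.
It follows that the points of each type form a closed subset of $M\setminus\Sigma$.

These four sets are disjoint. Indeed, if a point had types $k$ and $-k'$, then
$(n-k)+(n-k')\leq n$, so we may assume $k=2$. The rotation $T|_{\Delta^\perp}$
would have the eigenvalue $-1$, so $\Delta^\perp=\ker(I+T)$. The invertible
operator $B$ would then be both traceless and scalar on $\Delta^\perp$.

Points where $T$ is not symmetric have type $\pm2$, by Lemmas~\ref{l:alg}
and~\ref{l:omega}. Suppose next that $T$ is symmetric on a small connected open
subset of $M\setminus\Sigma$. Choose the sign so that $\dim\Delta\geq2$. By
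Lemmas~\ref{l:omega} and~\ref{l:main}, $\omega|_\Delta=0$ and $B|_\Delta$ is
scalar. If the codimension $k$ of $\Delta$ were at least two, both lemmas would
also apply after changing the sign. In suitable coordinates we would have
$D=D(y)$ and $P=P(x)$, spanning subspaces of dimensions $k+2$ and $n-k+2$. These
subspaces would be orthogonal, because $\<P(x),D(y)\>=0$, which is impossible in
$\Les^{n+3}$. So $k=1$, and these points have type $\pm1$.

The four disjoint closed sets thus contain a dense subset of $M\setminus\Sigma$,
and hence cover it. By Lemma~\ref{l:triv} only one of them is nonempty, and we
choose the sign so that its type $k$ is positive. If $k=1$, then $T$ is a
hyperplane reflection on a dense set. So it is one everywhere, $\Sigma$ is empty,
and $\tilde f$ is a Darboux transform of $f$. If $k=2$, the set where $T$ is
symmetric has empty interior.

\medskip\noindent\textit{Step 2: the splitting.}
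Apply Lemma~\ref{l:main} on $M\setminus\Sigma$. After a M\"obius transformation,
$U=U_c$. We have
$$
F-\tilde F\in U,\qquad F_*\Delta=\tilde F_*\Delta\subset U^\perp,\qquad
\<F,D\>=-\varepsilon\neq0.
$$

If $c=0$, then $r=\<F,w\>=\<\tilde F,w\>$ is constant along $\Delta$. It never
vanishes, since otherwise $F\in\R w$ would be orthogonal to $D$. So $F/r=\Psi\circ f$
and $\tilde F/r=\Psi\circ\tilde f$. Therefore $f=(g,\pi)$ and
$\tilde f=(\tilde g,\pi)$ in $\R^{k+1}\times\R^{n-k}$, with $g$ and $\tilde g$
constant along $\Delta$.

If $c=\pm1$, then $F$ and $\tilde F$ have the same component in $U^\perp$, and
their components in $U$ are constant along $\Delta$. The components of $F$ have
squared lengths $cr^2$ and $-cr^2$, where $r\geq0$ is constant along $\Delta$.
For $c=1$ we have $r>0$ because $\<F,D\>\neq0$. For $c=-1$ we have $r>0$ because
the component in $U^\perp$ immerses the leaves of $\Delta$. Hence $F/r=g+\pi$
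and $\tilde F/r=\tilde g+\pi$, with $g,\tilde g$ constant along $\Delta$.

In all cases $f=\Phi_c(g,\pi)$ and $\tilde f=\Phi_c(\tilde g,\pi)$. Since $f$ is
an immersion, $\pi$ restricts to a local diffeomorphism of each leaf into
$\Q_{-c}^{n-k}$, and $g$ descends to an immersion of the local leaf space $L^k$.
The lifts $F/r$ and $\tilde F/r$ induce the same metric, and hence so do $g$ and
$\tilde g$. By Lemma~\ref{l:prod} the pair is locally generated by $g,\tilde g$.
For $k=1$ this is $(a)$.

For $k=2$, equation (\ref{Bprod}) shows that $\alpha\neq0$ and that
$A_g-\alpha I$ is traceless and invertible. The same holds for $\tilde g$,
because $\tilde B=BT$. So neither surface has umbilics, and the spheres are
central for both. This is $(b)$.

\medskip\noindent\textit{Step 3: the converse.}
Two surfaces as in $(b)$ generate a solution by Lemma~\ref{l:prod}, since
(\ref{Bprod}) is then invertible. The solution is nontrivial if the shape
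operators do not commute. Proposition~\ref{p:ex} provides such a solution.

Let now $g(t)$ be a unit speed curve in $\Q_c^2$ with curvature $\kappa$, and
let $G$ and $\nu$ be as above. Put $\tau=G_t$, and let $\zeta=cg$ if $c=\pm1$
and $\zeta=w$ if $c=0$. These vectors lie in $U_c$, depend only on $t$, and satisfy
$$
\tau'=\kappa\nu-\zeta,\quad \nu'=-\kappa\tau,\quad \zeta'=c\tau,\quad
\<\zeta,\zeta\>=c,\quad\<\zeta,G\>=1.
$$
For a constant $0<\lambda<1$, let $\phi(t)$ solve
\begin{equation}\label{bike}
\lambda(\phi'+\kappa)=-\sin\phi,
\end{equation}
and set $\eta=\cos\phi\,\tau+\sin\phi\,\nu+\lambda\zeta$. Then
$$
\<\eta,\eta\>=1+c\lambda^2,\qquad\<\eta,G\>=\lambda,\qquad
\lambda\eta'=(1+c\lambda^2)\tau-\cos\phi\,\eta.
$$
Let $\rho$ be the reflection in $\eta^\perp$, and define
$$
\tilde G=\rho G=G-\frac{2\lambda}{1+c\lambda^2}\,\eta.
$$
This is the product lift of $\tilde f=\Phi_c\circ(\tilde g\times\id)$ for a curve
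$\tilde g$ in $\Q_c^2$. The formula for $\eta'$ gives $\tilde G_t=-\rho G_t$,
while $\tilde G_y=G_y=\rho G_y$. So $G$ and $\tilde G$ induce the same metric.
The unit vector $s=\nu-\lambda^{-1}\sin\phi\,G$ is fixed by $\rho$, and is
therefore enveloped by both.

By (\ref{Bprod}) and (\ref{bike}), $s$ is regular exactly where
$\phi'\sin\phi\neq0$. There $T=\operatorname{diag}(-1,1,\dots,1)$, so the
solution is nontrivial by Lemma~\ref{l:triv}, and $\tilde f$ is a Darboux
transform of $f$. To obtain regularity near a given point with parameter $t_0$,
take $\phi(t_0)=\pi/2$ and $\lambda$ small. The sphere $s$ at that point is then
small, so $s$ and $\tilde f$ also avoid the pole of any prescribed M\"obius
transformation defined near the point. This proves Theorem~\ref{main}.\qed

\begin{remark}\label{r:local}
The hypersurface $\tilde f$ of Step 3 is defined along the whole curve, but the
congruence cannot always be kept regular. Suppose that the cylinder $f$ over a
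plane curve $g$, not a line, belongs to a pair as in $(a)$. The subspace $U$
contains the curvature sphere $\nu$ of $f$, and hence $\nu'$ and $\nu''$, so it
is the subspace $U_0$ of the cylinder. Thus $\tilde f$ is the cylinder over a
curve $\tilde g$. Since $T=-1$ along the curve, $\tilde g'$ is minus the mirror
image of $g'$ in the bisector of the chord $g-\tilde g$. It follows that the
chord has constant length $2\lambda$ and that its angle $\phi$ with $g'$ solves
(\ref{bike}).

Regularity gives $\sin\phi\neq0$, so $\phi$ varies by less than $\pi$. By
(\ref{bike}), the integrals of $\kappa$ over arcs are either all less than $\pi$
or all greater than $-\pi$. The cylinder over a curve that violates both bounds
has no global Darboux transform with a regular congruence.
\end{remark}

\end{document}
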